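\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Erdos}{Erd\H{o}s}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{Completing Sidon sets to perfect difference sets,\\
polynomially faster than the greedy algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We break the cubic barrier in a problem of \Erdos{} on perfect difference sets.

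A finite Sidon set need not extend to a finite perfect difference set, but it always extends to an infinite one. The greedy completion represents each positive integer $n$ as a difference of two elements of size $O(n^3)$. In 2008, Cilleruelo and Nathanson asked whether any perfect difference set achieves $o(n^3)$. We prove that every finite Sidon set has a completion that achieves $O(n^{2.97})$.
\end{abstract}

\section{Introduction}

A reader who wants only the idea of the proof will find it in Section~\ref{sec:greedy}.

We begin with the objects of study. For a set $A$ of integers, let $D(A)$ denote its set of positive differences.

\begin{definition}
A set $A\subset\Z$ is a \emph{Sidon set} if each element of $D(A)$ has just one representation $a-b$ with $a,b\in A$. Equivalently, $a+b=c+d$ in $A$ forces $\{a,b\}=\{c,d\}$. A Sidon set is an \emph{infinite perfect difference set} if moreover $D(A)=\N=\{1,2,\dotsc\}$. In that case we write $n=a_n-b_n$ with $a_n,b_n\in A$.
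\end{definition}

\Erdos{}~\cite{Er80} conjectured that every finite Sidon set is contained in a perfect difference set modulo some $v$. This would have allowed one to complete any Sidon set without wasting space, and to do so again and again. The conjecture is false: Hall~\cite{Hall} gave a counterexample in 1947, and Alexeev and Mixon~\cite{AM} recently found another and brought Hall's to light.

As they point out, the infinite version survives. Hall~\cite[Theorem~3.1]{Hall} proved that every finite Sidon set extends to an infinite perfect difference set. What remains is to find out how much space the completion needs. \Erdos{} raised this question too; it is Problem~\#1194 in~\cite{Bloom}.

\begin{problem}[\Erdos{}~\cite{Er80}]\label{prob:erdos}
If $A\subset\N$ is a perfect difference set, how fast must $a_n$ grow?
\end{problem}

Greedy constructions were studied by Pollington and Vanden Eynden~\cite{PV} and by Lev~\cite{Lev}, whose algorithm gives $a_n=O(n^3)$. In the other direction, the discussion at~\cite{Bloom} shows that $a_n\ge n^{2-o(1)}$ must hold infinitely often. (We will not use this.)

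For the \emph{number of elements} of a Sidon set, the greedy exponent $1/3$ was beaten by Ruzsa~\cite{Ru98}. Cilleruelo and Nathanson~\cite{CN} transferred his exponent $\sqrt2-1$ to perfect difference sets; see Ma and Wu~\cite{MW} for later developments. The method of~\cite{CN} starts from a dense Sidon set and supplies the missing differences very far out, so it says little about $a_n$. Its authors therefore asked the following.

\begin{problem}[Cilleruelo and Nathanson~\cite{CN}]\label{prob:CN}
Is there a perfect difference set $A\subset\N$ with $a_n=o(n^3)$?
\end{problem}

We show that there is, with a power saving, and that it may start from any finite Sidon set.

\begin{theorem}\label{thm:main}
Every finite Sidon set of positive integers extends to a perfect difference set $A\subset\N$ such that
\[ a_n\le n^{2.97}\qquad\text{for all sufficiently large } n. \]
\end{theorem}

To our knowledge, this is the first improvement of the exponent $3$. It settles Problem~\ref{prob:CN} but not Problem~\ref{prob:erdos}, where the best exponent now lies between $2$ and $2.97$. It also leaves open \Erdos{}'s conjecture that an infinite Sidon set can have $\limsup |A\cap[1,x]|/\sqrt x=1$.

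Several ingredients are borrowed. Our algebraic input is the Sidon set $\{(y,y):y\in\F_p^*\}\subset\F_p\times\F_p^*$, due to Spence and familiar from Ruzsa~\cite{Ru93}. We slice it along multiplicative cosets, in the spirit of cyclotomic difference families~\cite{Wilson}. Choosing parameters at random and deleting the few offending elements follows~\cite{Ru98}. The norm argument in Lemma~\ref{lem:prime} is a standard way to study small subgroups modulo most primes~\cite{KS}. The new ingredient is a way to pass from one prime to the next while representing every difference on time.

Section~\ref{section:reduction} reduces Theorem~\ref{thm:main} to a single extension step. Section~\ref{sec:circles} builds a family of circles that represents most small differences exactly once, and Section~\ref{sec:clusters} cuts these circles into clusters and places them in $\N$. Section~\ref{sec:finish} supplies the differences that are still missing. Section~\ref{sec:future} lists some open questions.

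\section{Some remarks on the greedy algorithm}\label{sec:greedy}\label{section:reduction}

The greedy algorithm rests on the following count.

\begin{observation}\label{obs:greedy}
Let $E$ be a nonempty finite Sidon set, and let $d\in\N\setminus D(E)$. Then $E\cup\{x,x+d\}$ is a Sidon set with two new elements, unless $x$ or $x+d$ lies in $E+E-E$, or $x$ is one of $O(|E|^2)$ further integers.
\end{observation}
\begin{proof}
Note that $E\subset E+E-E$. Consider a nontrivial equation between two sums, and count the new elements on each side. Equal counts are impossible, because $E$ is Sidon and $d\notin D(E)$. Counts $1$ and $0$ put $x$ or $x+d$ in $E+E-E$. Counts $2$ and $0$, or $2$ and $1$, leave $O(|E|^2)$ possibilities for $x$.
\end{proof}

After $n$ steps we have $|E|=O(n)$, which explains the bound $O(n^3)$.

Algebra does better for a while. A finite field with about $n$ elements provides about $n$ compatible pairs in an interval of length about $n^2$. But any one field is eventually exhausted. When we change fields at time $n$, some $n$ new elements must avoid some $n^2$ old differences, and the cost is $n^3$ again.

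Our remedy is to get ahead of schedule before changing fields. With a prime $p$ of size $P$, we first add pairs, and later add \emph{blocks} of about $k=P^{0.04}$ elements. The blocks use only about $P$ elements in all, yet they represent most differences up to $Pk$. At time $P$, only about $P/k$ differences of size comparable to $P$ are missing. The next prime can therefore begin with $P/k$ elements, at a cost of $P^3/k$. The work lies in keeping the differences that this plan misses so rare that Observation~\ref{obs:greedy} can handle them.

From now on, $\theta=2.97$. The following proposition carries out the plan for one prime.

\begin{proposition}\label{prop:step}
Let $P$ be a sufficiently large real number, and put $N=P^{0.72}$. Let $E_0\subset\N$ be a nonempty finite Sidon set, and let $m(n)$ count the positive integers $d\le n$ outside $D(E_0)$. Suppose that
\begin{enumerate}
\item[(i)] $|E_0|\le 3N$ and $\max E_0\le N^\theta/100$;
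\item[(ii)] $m(n)\,|E_0|\le n^{1.963}$ for all $n\ge N$;
\item[(iii)] $|D(E_0)\cap[1,P^{1.05}]|\le P^{0.76}$.
\end{enumerate}
Then $E_0$ extends to a Sidon set $E_1\subset\N$ that satisfies (i) and (ii) with $P$ in place of $N$, and such that
\begin{enumerate}
\item[(iv)] $D(E_1)$ contains every positive integer $d\le P$, and each $d\in D(E_1)\setminus D(E_0)$ is a difference of elements of $E_1$ that are at most $\max(d,N)^\theta$;
\item[(v)] for $1\le X\le P^{2.1}$, at most $P^{1.05}+XP^{-0.6}$ elements of $D(E_1)\setminus D(E_0)$ lie in $[1,X]$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:step}]
We may assume that the given Sidon set is nonempty. Call it $A_j$ for every $j\le0$. Choose $P_1$ very large, and define $P_{i+1}$ by $P_{i+1}^{0.72}=P_i$. We obtain $A_i$ by applying Proposition~\ref{prop:step} to $A_{i-1}$ with $P=P_i$.

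Hypotheses (i) and (ii) hold for $i=1$ because $P_1$ is large, and they hold afterwards by induction. For (iii), we count the elements of $D(A_{i-1})$ up to $X=P^{1.05}$ according to when they appeared.
\begin{itemize}
\item The set $A_{i-3}$ has at most $3P^{0.72^3}$ elements, so it contributes at most $9P^{0.747}$.
\item Step $i-2$, if it occurred, had parameter $P^{0.5184}$. Since $1.05<2.1\cdot0.5184$, we may apply (v), and this step contributes at most $P^{0.545}+P^{0.739}$.
\item Step $i-1$, if it occurred, contributes at most $P^{0.756}+P^{0.618}$, again by (v).
\end{itemize}
The total is less than $P^{0.76}$, so the induction continues.

By (iv), the union of the $A_i$ is a perfect difference set. If $n$ first becomes a difference at step $i\ge2$, then $n>P_{i-1}=N$, and so $a_n\le n^\theta$. This covers all but finitely many $n$.
\end{proof}

The rest of the paper proves Proposition~\ref{prop:step}. We write $Y\ll Z$ for $Y=O(Z)$, and $Y\lesssim Z$ if $Y=O_\varepsilon(P^\varepsilon Z)$ for every $\varepsilon>0$. No implied constant depends on $E_0$. We put
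\[ N_1=P^{0.88},\qquad L=\lfloor P^{1.04}\rfloor, \]
and we call $d\in\N$ \emph{missing} if $d\notin D(E_0)$. Pairs will serve the missing differences up to $N_1$, and blocks will serve those between $N_1$ and $L$.

We use the Hardy--Littlewood maximal inequality in the following form. For a finite set $Y\subset\mathbb R$ and $\lambda>0$,
\begin{equation}\label{eq:max}
\operatorname{meas}\bigl\{x:\ |Y\cap[x-t,x+t]|>\lambda t\text{ for some }t>0\bigr\}\le 6|Y|/\lambda.
\end{equation}
It follows that only $O(|Y|/\lambda)$ integers $x$ have this property for some $t\ge1$.

\section{Points on circles}\label{sec:circles}

Suppose that $\omega\in\F_p^*$ has order $r$. For an integer $d$ not divisible by $r$, put
\[ f(d)=\frac{d}{\omega^d-1}\in\F_p . \]
Let $T(n,n')$ count the pairs of distinct integers $d,d'$, neither divisible by $r$, with $|d|\le n$, $|d'|\le n'$ and $f(d)=f(d')$. We first arrange that $f$ has about as few coincidences as a random function.

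\begin{lemma}\label{lem:prime}
There are an integer $r\in[P^{0.12},2P^{0.12}]$, a prime $p\in[P,2P]$ and an element $\omega\in\F_p^*$ of order $r$ such that, for all $1\le n,n'\le P^{1.05}$,
\begin{equation}\label{eq:T}
T(n,n')\lesssim (n+P^{0.8})(n'+P^{0.8})/P .
\end{equation}
\end{lemma}
\begin{proof}
The Bombieri--Vinogradov theorem~\cite[Chapter~17]{IK} gives
\[ \sum_{r\le x^{1/3}}\Bigl|\pi(x;r,1)-\frac{\operatorname{li}x}{\varphi(r)}\Bigr|\ll\frac{x}{\log^5x}. \]
Apply this with $x=P$ and $x=2P$. We find an $r$ in the required range for which $[P,2P]$ contains $\gg P/(\varphi(r)\log P)$ primes $p\equiv1\pmod r$. So there are $\gg P/\log P$ candidates $(p,\omega)$. If $\zeta$ is a primitive complex $r$th root of unity, the kernels of the maps $\Z[\zeta]\to\F_p$, $\zeta\mapsto\omega$, are distinct prime ideals of norm at least $P$.

Put $h=P^{0.32}/\log P$. Consider the numbers
\[ \alpha=x(\zeta^{j'}-1)-x'(\zeta^j-1), \]
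where $j,j'$ are distinct nonzero residues modulo $r$, and $x,x'$ are integers in $[-h,h]$, not both zero. Three distinct points of a circle are not collinear, so $\alpha\ne0$. Its norm is at most $(4h)^{\varphi(r)}\le P^{\varphi(r)}$ in absolute value, so $\alpha$ lies in at most $\varphi(r)$ of our ideals. All the $\alpha$ together thus rule out $\ll r^3h^2\ll P/\log^2P$ candidates. Choose a candidate that remains.

If $f(d)=f(d')$ and $d\equiv d'\pmod r$, then $d\equiv d'\pmod{pr}$, which forces $d=d'$ in our range. So fix distinct nonzero residues $j,j'$, and write $d=j+rx$ and $d'=j'+rx'$. The solutions $(x,x')$ of $f(d)=f(d')$ form a coset of the lattice
\[ \Lambda=\{(x,x')\in\Z^2:\ x(\omega^{j'}-1)=x'(\omega^j-1)\text{ in }\F_p\}, \]
which has covolume $p$. In the supremum norm, its first minimum exceeds $h$. By Minkowski's second theorem, its second minimum is at most $p/h$. Hence $\Lambda$ has a fundamental domain within distance $p/h$ of the origin. Comparing areas, the coset has at most
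\[ (2n/r+2p/h)(2n'/r+2p/h)/p \]
points in the relevant box. Sum over the fewer than $r^2$ choices of $j,j'$, and note that $rp/h\lesssim P^{0.8}$.
\end{proof}

Fix $r$, $p$ and $\omega$ as in Lemma~\ref{lem:prime}.

\begin{construction}
For each coset $c\langle\omega\rangle$ in $\F_p^*$, fix a representative $c$ and take a circle $\mathbb R/pr\Z$. Mark the \emph{point} $y=c\omega^j$ on this circle at the integer position that is congruent to $y$ modulo $p$ and to $j$ modulo $r$.
\end{construction}

There are $(p-1)/r$ circles, carrying $p-1$ points in all.

\begin{observation}\label{obs:edge}
If the integer $d$ is divisible by neither $p$ nor $r$, then there is exactly one ordered pair of points $y,y'$ on a common circle whose positions differ by $d$, namely $y=f(d)$ and $y'=f(-d)$. Otherwise there is no such pair of distinct points.
\end{observation}
\begin{proof}
The condition says that $y'=y+d$ and $y'=\omega^dy$. If $p\mid d$ or $r\mid d$, this gives $y'=y$. Otherwise its only solution is $y=f(d)$ and $y'=\omega^df(d)=f(-d)$.
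\end{proof}

When $0<d\le P^{1.05}$ and this pair exists, we call the arc of length $d$ from $f(d)$ to $f(-d)$ the \emph{edge} $d$. Thus $T$ bounds the number of pairs of edges with a common endpoint.

To move pieces of a circle into $\Z$ we must cut it, and every edge across a cut is lost. Cutting at random would lose too many short edges, so we cut where the points are sparse. Define
\[ w(n)=\begin{cases}n^2/P^{1.08}&\text{if }n\le P/100,\\ n^2/P^{1.04}&\text{if }n>P/100.\end{cases} \]

\begin{lemma}\label{lem:cut}
The circles can be cut, away from the points, into segments of length at most $4L$ so that for each $n\le L$, only $O(w(n))$ edges of length at most $n$ cross a cut.
\end{lemma}
\begin{proof}
Put $H=5L$ and $\mu=H/p$. A \emph{window} is a half-open arc of length $H$ starting at an integer position. There are $p(p-1)$ windows. Let $Z$ denote the number of points in a window. Summing over windows gives $\sum Z=(p-1)H$, and by Observation~\ref{obs:edge},
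\[ \sum Z(Z-1)\le\sum_{0<|d|<H}(H-|d|)=H(H-1). \]
The mean of $Z$ is $\mu$, so
\[ \sum(Z-\mu)^2\le (p-1)H+H(H-1)-H^2(p-1)/p\ll PL. \]

Partition each circle into half-open arcs $I$ with integer endpoints and lengths in $[L,2L]$. Let $I^+$ be $I$ extended by $L$ at both ends, and let $c(I)$ count the points in $I^+$. Each $I^+$ lies in at least $L$ windows, and each window contains at most five arcs $I$. There are at most $p^2/L$ arcs, so
\begin{equation}\label{eq:var}
\sum_{c(I)>2\mu}c(I)^2\ll P,\qquad \sum_I c(I)^2\ll P+\frac{p^2}{L}\mu^2\ll P^{1.04}.
\end{equation}

By \eqref{eq:max}, each $I$ contains a position $x_I$ such that, for every $0<n\le L$, at most $7c(I)n/L$ points lie within distance $n$ of $x_I$. In particular, $x_I$ is not a point. Cut at all the $x_I$. At most $(7c(I)n/L)^2$ edges of length at most $n$ cross $x_I$, and none does unless $c(I)\ge L/(7n)$. For $n\le P/100$, this last condition implies $c(I)>2\mu$. Now sum over $I$ using \eqref{eq:var}.
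\end{proof}

\section{Clusters and their placement}\label{sec:clusters}

We now bring in $E_0$. Call an edge \emph{early} if its length is missing and at most $N_1$. Call a point \emph{spoiled} if it is an endpoint of an edge whose length lies in $D(E_0)$. By (iii), there are at most $2P^{0.76}$ spoiled points.

\begin{construction}
There are two kinds of \emph{cluster}.
\begin{itemize}
\item A \emph{pair} consists of the endpoints of an early edge that shares no endpoint with another early edge.
\item A \emph{block} consists of all the points of one segment that are neither spoiled nor endpoints of early edges, provided there are at least two such points.
\end{itemize}
The \emph{differences} of a cluster are the distances between its points, measured along its edge or segment. If $d$ is the smallest difference of a cluster $C$, then the \emph{scale} of $C$ and of its points is $n_C=\min\{\max(d,N),P\}$. Let $\sigma(n)$ count the points in clusters of scale at most $n$.
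\end{construction}

The clusters are disjoint. Their differences are missing and at most $4L$, and the differences of a block exceed $N_1$.

\begin{lemma}\label{lem:clusters}
We have
\begin{equation}\label{eq:sigma}
\sigma(n)\le2m(n)\quad(N\le n\le N_1),\qquad
\sigma(n)\lesssim\min(nP^{0.04},P)\quad(N_1<n\le P).
\end{equation}
For $N\le n\le L$, the number of missing $d\le n$ that are not differences of any cluster is
\[ \lesssim nP^{-0.12}+P^{0.68}+w(n). \]
\end{lemma}
\begin{proof}
Only pairs have scale at most $N_1$, which gives the first bound. Also $\sigma(n)<2P$ always. If $N_1<n<P$, then a cluster of scale at most $n$ contains both ends of an edge $d\le n$. Each of its other points gives an integer $d'\ne d$ with $|d'|\le4L$ and $f(d')=f(d)$. Hence $\sigma(n)\le2n+T(n,4L)\lesssim nP^{0.04}$.

A missing $d\le n$ can fail to be a difference of a cluster for only four reasons.
\begin{enumerate}
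\item It is divisible by $p$ or $r$. This happens $O(nP^{-0.12})$ times.
\item The edge $d$ shares an endpoint with a different edge that is early. By \eqref{eq:T}, this happens at most $T(n,N_1)\lesssim nP^{-0.12}+P^{0.68}$ times.
\item We have $d>N_1$, and the edge $d$ crosses a cut. This happens $O(w(n))$ times.
\item We have $d>N_1$, and the edge $d$ has a spoiled endpoint.
\end{enumerate}
In the last case we may assume $n>N_1$. Let $\deg y$ count the edges of length at most $n$ ending at $y$, so that $\sum_y\deg y\,(\deg y-1)\le T(n,n)$. For the set $Y$ of spoiled points, Cauchy--Schwarz gives
\[ \sum_{y\in Y}\deg y\le|Y|+\sqrt{|Y|\,T(n,n)}\lesssim P^{0.76}+nP^{-0.12}\ll nP^{-0.12}.\qedhere \]
\end{proof}

Next we translate the clusters into $\N$. Put
\[ M=N^\theta/4,\qquad K(n)=\min(n^\theta,P^\theta/100)\quad(N\le n\le P). \]
Then $K(n)\ge4M$ and $n^\theta/100\le K(n)\le n^\theta$. A cluster of scale $n$ will be placed below $K(n)$. For $j\in\{0,1\}$, let $B_j$ be the set of integers within $M/25$ of $jM/4+M\Z$. By (i), we have $E_0\subset B_0$.

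\begin{observation}\label{obs:tag}
If $E\subset B_0$ and $S\subset B_1$ are Sidon sets with $D(E)\cap D(S)=\emptyset$, then $E\cup S$ is a Sidon set. Every element of $S$ differs from every element of $E$ by more than $M/6$.
\end{observation}
\begin{proof}
A sum of two elements, exactly $j$ of them from $S$, is within $2M/25$ of $jM/4+M\Z$. So equal sums have the same $j$. The cases $j=0$ and $j=2$ are trivial because $E$ and $S$ are Sidon. The case $j=1$ is trivial because $D(E)\cap D(S)=\emptyset$. The last claim holds because $1/4-2/25>1/6$.
\end{proof}

Put $\tau(n)=\sup_{n\le n'\le P}\sigma(n')^2/n'^{\,\theta}$. By \eqref{eq:sigma},
\begin{equation}\label{eq:tau}
\tau(N)\lesssim N^{-0.97}+P^{0.08}N_1^{-0.97}\ll P^{-0.69}.
\end{equation}

\begin{lemma}\label{lem:place}
There is a Sidon set $S\subset B_1\cap[1,P^\theta/100]$ with $|S|<2P$ and $D(S)\cap D(E_0)=\emptyset$ that has the following properties.
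\begin{enumerate}
\item[(a)] Each $d\in D(S)$ with $d\le P$ is a difference of elements of $S$ that are at most $\max(d,N)^\theta$.
\item[(b)] For $N\le n\le L$, the number $g(n)$ of missing $d\le n$ outside $D(S)$ satisfies
\[ g(n)\lesssim nP^{-0.12}+\min(n^{0.956},P^{0.742})+w(n). \]
\item[(c)] For $1\le X\le P^{2.1}$, we have $|D(S)\cap[1,X]|\lesssim L+X\tau(N)$.
\item[(d)] For $N\le n\le P$, we have $|D(S)\cap[1,K(n)]|\lesssim L+K(n)\tau(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Coordinates.} Fix a primitive root $\gamma$ modulo $p$. For each cluster $C$, let $y_C$ be its first point along its edge or segment, and write $y_C=\gamma^{z_C}$ with $0\le z_C<p-1$. The $z_C$ are distinct. Let $u(y_C)\in[0,pr)$ be the multiple of $r$ that is congruent to $y_C$ modulo $p$. If $y\in C$ lies at distance $d$ from $y_C$, put $u(y)=u(y_C)+d$. Then
\begin{equation}\label{eq:coord}
0\le u(y)<2pr,\qquad y\equiv u(y)\pmod p,\qquad y=\gamma^{z_C}\omega^{u(y)}.
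\end{equation}

Fix a prime $Q$ with $2p<Q<4p$. Choose an integer $W\in[4pr,8pr]$ and a residue $\lambda\in\F_Q^*$ uniformly and independently. Then, independently for each cluster $C$, choose $v_C$ uniformly among the integers $v_C\equiv\lambda z_C\pmod Q$ for which all the numbers
\[ b(y)=u(y)+Wv_C\qquad(y\in C) \]
lie in $B_1\cap[1,K(n_C)]$. We have $WQ\ll P^{2.12}$, whereas $M=P^{2.1384}/4$. So there are $\gg K(n_C)/(WQ)$ choices for $v_C$.

\emph{The Sidon property.} The map $b$ is injective, since $b(y)$ determines $u(y)$ and hence $y$. Suppose that $b(y_1)+b(y_2)=b(y_3)+b(y_4)$. Since $W\ge4pr$, the corresponding equation holds separately for the $u$'s and for the $v$'s. It then holds for the $z$'s modulo $Q$, and hence in $\Z$, because $Q>2p$. By \eqref{eq:coord},
\[ y_1+y_2=y_3+y_4\quad\text{and}\quad y_1y_2=y_3y_4\quad\text{in }\F_p. \]
Therefore $\{y_1,y_2\}=\{y_3,y_4\}$, and the image of $b$ is a Sidon set.

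Within a cluster, $b$ preserves differences. Distinct clusters have distinct $v_C$, so their images are more than $W-2pr>P$ apart. Thus every subset of the image of $b$ satisfies (a).

\emph{Differences between clusters.} We claim that for $y\in C$ and $y'\in C'\ne C$, and for every integer $t$,
\begin{equation}\label{eq:prob}
\Pr\bigl[b(y)-b(y')=t\bigr]\lesssim \max(n_C,n_{C'})^{-\theta}.
\end{equation}
Say $n_C\ge n_{C'}$. The event says that $W(v_C-v_{C'})=t-u(y)+u(y')$. If it can occur at all, the right side is a nonzero integer of size at most $P^3$. By the divisor bound, this leaves $\lesssim1$ values of $W$, each of probability $O(1/(pr))$. Given $W$, at most one $\lambda$ works, because $z_C\not\equiv z_{C'}\pmod Q$. Given $W$, $\lambda$ and $v_{C'}$, at most one $v_C$ works, and it has probability $O(WQ/K(n_C))$. Multiplying these bounds proves \eqref{eq:prob}.

\emph{Deletion.} Delete every point $y$ for which $|b(y)-b(y')|\in D(E_0)$ for some $y'$ in another cluster. Let $S$ be the image under $b$ of the remaining points. The differences within clusters are missing, so $D(S)\cap D(E_0)=\emptyset$.

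Apply \eqref{eq:prob}, and group the points $y'$ dyadically by scale. A point of $C$ is then deleted with probability
\begin{equation}\label{eq:del}
\lesssim|E_0|^2\sup_{n_C\le n'\le P}\sigma(n')/n'^{\,\theta}.
\end{equation}
We estimate the expected number of cluster differences $d\le n$ that lose an endpoint. The range $n'>N_1$ contributes
\[ \lesssim N^2P^{0.04}N_1^{-1.97}\le P^{-0.25} \]
to \eqref{eq:del}, and so it contributes $\lesssim nP^{-0.25}$ to this expectation.

The range $n'\le N_1$ affects only pairs. For $N\le s\le n$, the pairs with scale in $[s,2s]$ contribute
\[ \lesssim m(2s)\,|E_0|^2\sup_{n'\ge s}m(n')/n'^{\,\theta}. \]
By (ii), this is $\lesssim s^{2\cdot1.963-\theta}=s^{0.956}$. By (i) and the trivial bound $m(x)\le x$, it is also $\lesssim N^2s^{-0.97}\le P^{0.742}$. Summing over dyadic $s$, the whole expectation is
\begin{equation}\label{eq:lost}
\lesssim nP^{-0.25}+\min(n^{0.956},P^{0.742}).
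\end{equation}

\emph{Choosing an outcome.} By \eqref{eq:prob}, the expected number of pairs of points in distinct clusters with $|b(y)-b(y')|\le X$ and larger scale at least $n$ is $\lesssim X\tau(n)$. We use this with $n=N$ and $X\le P^{2.1}$ for (c), and with $X=K(n)$ for (d). The differences within clusters number at most $4L$. In (d), the pairs with both scales at most $n$ number at most $\sigma(n)^2\ll K(n)\tau(n)$.

By monotonicity, it suffices to control these counts, and the count in \eqref{eq:lost}, at dyadic values of $X$ and $n$ and at the endpoints of their ranges. That makes $O(\log P)$ random variables. By Markov's inequality, there is an outcome in which each is at most $\log^2P$ times its expectation. This outcome satisfies (c) and (d). It also satisfies (b), by Lemma~\ref{lem:clusters} and the inequality $P^{0.68}\le N^{0.956}$.
\end{proof}

\section{The remainder of the proof}\label{sec:finish}

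Fix $S$ as in Lemma~\ref{lem:place}. We first check that the differences it misses are rare enough.

\begin{lemma}\label{lem:room}
For $N\le n\le P$, we have $g(n)\lesssim n^{0.96}$ and $\bigl(|E_0|+g(n)\bigr)\tau(n)\lesssim n^{-0.007}$.
\end{lemma}
\begin{proof}
The first bound follows from Lemma~\ref{lem:place}(b), since $n\le P$. As $g$ is nondecreasing, the second follows once we show that
\[ \bigl(|E_0|+g(n)\bigr)\sigma(n)^2\lesssim n^{2.963}\qquad(N\le n\le P). \]
If $n\le N_1$, then $\sigma(n)\le2m(n)\le2n$. So $|E_0|\sigma(n)^2\ll n^{2.963}$ by (ii), and $g(n)\sigma(n)^2\lesssim n^{2.96}$. For larger $n$, Lemma~\ref{lem:place}(b) and \eqref{eq:sigma} give the following upper bounds, in the sense of $\lesssim$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc}
range of $n$ & $|E_0|+g(n)$ & $\sigma(n)$ & $(|E_0|+g(n))\sigma(n)^2$\\ \hline
$N_1<n\le P^{0.96}$ & $nP^{-0.12}$ & $nP^{0.04}$ & $n^3P^{-0.04}$\\
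$P^{0.96}<n\le P/100$ & $n^2P^{-1.08}$ & $P$ & $n^2P^{0.92}$\\
$P/100<n\le P$ & $P^{0.96}$ & $P$ & $P^{2.96}$
\end{tabular}
\end{center}
Each entry in the last column is $O(n^{2.96})$ in its range.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Start with $E=E_0$, and consider $d=1,2,\dotsc,\lfloor P\rfloor$ in turn. Write $n=\max(d,N)$. If $d\in D(E)\cup D(S)$, do nothing. Otherwise we add to $E$ two integers
\[ x,\ x+d\in B_0\cap[K(n)/2,K(n)], \]
keeping $E$ Sidon and $D(E)$ disjoint from $D(S)$.

There are $\gg K(n)$ candidates for $x$, since $K(n)\ge4M$ and $d=o(M)$. At this moment $E\subset[1,K(n)]$, $|E\setminus E_0|\le2g(n)$ and $|E|\le5n$. We discard three kinds of candidate.

First, we discard those excluded by Observation~\ref{obs:greedy}. The elements of $E_0+E_0-E_0$ are less than $K(n)/2$, so only triples involving $E\setminus E_0$ matter. This discards
\[ \ll g(n)|E|^2+|E|^2\lesssim n^{2.96} \]
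candidates.

Second, we discard those for which $|x-e|$ or $|x+d-e|$ lies in $D(S)$ for some $e\in E$. By Lemmas~\ref{lem:place}(d) and~\ref{lem:room}, their number is
\[ \lesssim|E|\bigl(L+K(n)\tau(n)\bigr)\lesssim nL+K(n)n^{-0.007}\ll n^{2.963}. \]

Third, we discard those for which, for some $X\ge1$, more than $C_0|E|X/K(n)$ elements of $E$ lie within distance $X$ of $x$ or of $x+d$. By \eqref{eq:max}, these make up less than half of the candidates if $C_0$ is a large enough absolute constant.

Since $K(n)\gg n^{2.97}$, some candidate survives, and we use it. When the process ends, put $E_1=E\cup S$. This is a Sidon set by Observation~\ref{obs:tag}. It remains to verify the four conclusions.

For (i), we have $|E_1|\le3N+2P+2g(P)\le3P$ and $\max E_1\le P^\theta/100$.

For (ii), let $m_1(n)$ count the positive integers $d\le n$ outside $D(E_1)$. If $P\le n\le L$, then $m_1(n)\le g(n)\lesssim n^2/P^{1.04}$, and so
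\[ m_1(n)|E_1|\lesssim n^2P^{-0.04}\le n^{1.962}. \]
If $n>L$, then $m_1(n)|E_1|\le3Pn\ll n^{1.962}$. In both cases the product is at most $n^{1.963}$ for large $P$.

For (iv), every $d\le P$ either lies in $D(S)$, where Lemma~\ref{lem:place}(a) applies, or lies in $D(E)$ at the end of its own turn, when $E\subset[1,\max(d,N)^\theta]$. If $d>P$, then every element of $E_1$ is below $d^\theta$.

For (v), let $1\le X\le P^{2.1}$. Differences between $S$ and $E$ exceed $M/6>X$. By Lemma~\ref{lem:place}(c) and \eqref{eq:tau}, the set $D(S)$ contributes $\lesssim L+XP^{-0.69}$. The added pairs contribute at most $P$ differences of their own. By the third restriction on $x$, the differences up to $X$ between added elements and earlier elements of $E$ number
\[ \ll\sum_{d\le P}X\max(d,N)^{1-\theta}\ll XN^{-0.97}\le XP^{-0.69}. \]
The total is at most $P^{1.05}+XP^{-0.6}$ for large $P$.
\end{proof}

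This completes the proof of Theorem~\ref{thm:main}.

\section{Future directions}\label{sec:future}

Let $\theta^*$ be the infimum of the exponents $\theta$ for which some perfect difference set satisfies $a_n=O(n^\theta)$. We now know that $2\le\theta^*\le2.97$. What is $\theta^*$?

Our parameters have a little slack, but a large improvement seems to need another idea. The main loss comes from spoiled points. Our blocks cannot be told in advance to skip the differences that are already in use, so we delete points and repair the damage greedily. Is there a family of large blocks that represents almost every integer in a long interval exactly once, while avoiding all smaller differences by design?

Finally, Ruzsa's construction handles all scales at once, but it gives no control over which differences occur. Can it be combined with the present method to reach $\theta^*\le1+\sqrt2$?

\end{document}
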